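\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
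\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Components of Dynkin quiver Grassmannians]{Irreducible components and extremality of Dynkin quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of all quiver Grassmannians of Dynkin type. They are generically reduced, and they are indexed by the representations which satisfy a finite system of linear inequalities between dimensions of homomorphism spaces. We also describe the flat irreducible locus of the universal quiver Grassmannian for every Dynkin quiver and every pair of dimension vectors, and we prove that the fibres over this locus are normal with rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a Dynkin quiver and let $M$ be a complex representation of $Q$ of dimension vector $\bd$. The subrepresentations of $M$ of dimension vector $\be$ form a projective scheme $\Gr_\be(M)$, the quiver Grassmannian. Type $A$ flag varieties and their PBW and linear degenerations are of this form \cite{CFR12,CFFFR17,CFFFR20}. In this paper we answer two questions for arbitrary $Q$, $M$ and $\be$. What are the irreducible components of $\Gr_\be(M)$? When is $\Gr_\be(M)$ irreducible of the smallest possible dimension?

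The subrepresentations isomorphic to a given $N$ form an irreducible stratum $\cS_{[N]}$, and there are finitely many strata. Following \cite{CFR13}, one calls $N$ a \emph{generic subrepresentation type} of $M$ if $\cS_{[N]}$ is non-empty and its closure is an irreducible component. These types index the components, and they are the input for the desingularization constructed in \cite{CFR13}. They have been found for special families, for instance for the flat linear degenerations of flag varieties \cite{CFFFR17}. There are also sufficient conditions for irreducibility \cite{CFR12,KR14} and a decomposition theory for components \cite{Hu17}. To our knowledge, no general description was available. Comparing the dimensions of the strata is not enough, since $\Gr_\be(M)$ need not be equidimensional.

We write $[X,Y]$ for the dimension of $\Hom(X,Y)$. Here is our first main result.

\begin{theoremA}\label{thA}
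Let $M$ and $N$ be representations of $Q$, and put $\delta(X)=[X,M]-[X,N]$. Then $N$ is a generic subrepresentation type of $M$ if and only if the following two conditions hold:
\begin{itemize}
\item[(C1)] $\delta(X')\le\delta(X)$ whenever $X'$ is a quotient of $X$;
\item[(C2)] $\delta(E)\le \delta(K)+\delta(V)$ whenever $0\to K\to E\to V\to 0$ is exact and $V$ is an indecomposable direct summand of $N$.
\end{itemize}
The corresponding component of $\Gr_{\bdim N}(M)$ has dimension $\delta(N)$.
\end{theoremA}

These conditions amount to finitely many linear inequalities in the multiplicities of the indecomposable summands of $M$ and $N$. In type $A$ they become a matching problem. Inequalities of the form (C1) were introduced by Kerkmann and Reineke \cite{KR14} as a criterion for the existence of embeddings $N^r\subset M^r$.

The geometric input for Theorem \ref{thA} is a supply of rational curves attached to the indecomposable representations. We call them root curves, and we use them to prove the following.

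\begin{theoremA}\label{thB}
Every tangent space of the scheme $\Gr_\be(M)$ is spanned by tangent vectors of root curves, and any two points are joined by a chain of root curves. In particular, $\Gr_\be(M)$ is generically reduced, and it is smooth at a point if and only if the underlying reduced variety is smooth there.
\end{theoremA}

Connectedness was known in type $A$ and was suggested for the other types in \cite[Section 2]{FedFe25}.

We turn to the second question. Every component of $\Gr_\be(M)$ has dimension at least $\langle\be,\bd-\be\rangle$. The representations $M$ for which $\Gr_\be(M)$ is irreducible of this dimension form the \emph{flat irreducible locus}. Cerulli Irelli, Feigin and Reineke \cite{CFR26} described this locus in the principal case, where $\be=\bdim P$ and $\bd-\be=\bdim I$ for a projective $P$ and an injective $I$, both supported on all of $Q$. They showed that it consists of the representations which degenerate to $P\oplus I$. This extends \cite{CFFFR17} and was conjectured in \cite{FedFe25}.

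We show that a relative form of projectivity and injectivity governs all dimension vectors. We call a pair of representations $(N,L)$ \emph{principal} if $\Ext^1(N,L)=0$ and
\[
\Ext^1(N,W)=0=\Ext^1(W,L)
\]
for every indecomposable $W$ which is both a quotient of $N$ and a subrepresentation of $L$.

\begin{theoremA}\label{thC}
For every $M$ and $\be$, the following are equivalent:
\begin{enumerate}
\item $\Gr_\be(M)$ is irreducible of dimension $\langle\be,\bd-\be\rangle$;
\item there is a point $N\in\Gr_\be(M)$ such that $(N,M/N)$ is principal;
\item $M$ degenerates to $N\oplus L$ for a principal pair $(N,L)$ with $\bdim N=\be$;
\item $\Gr_\be(M)$ is a normal variety of dimension $\langle\be,\bd-\be\rangle$ with rational singularities.
\end{enumerate}
\end{theoremA}

Thus the most degenerate members of the flat irreducible locus are always direct sums $N\oplus L$ of principal pairs. Irreducibility of $\Gr_{\bdim N}(N\oplus L)$ was proved in \cite{CFR12} for exceptional $N$ and $L$ with $\Ext^1(N,L)=0$. Normality for $(N,L)=(P,I)$ is also due to \cite{CFR12}, and rational singularities of the PBW degenerate flag varieties are due to \cite{FeFi13}. Principal pairs which are not exceptional do occur and cannot be omitted (Example \ref{exblow}). The next theorem gives a condition which excludes them.

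\begin{theoremA}\label{thD}
Let $N^0$ and $L^0$ be exceptional representations with $\Ext^1(N^0,L^0)=0$. Assume that every indecomposable subrepresentation of $N^0$ embeds into $L^0$, and that every indecomposable quotient of $L^0$ is a quotient of $N^0$. Let $\bdim M=\bdim(N^0\oplus L^0)$. Then $\Gr_{\bdim N^0}(M)$ is irreducible of dimension $[N^0,L^0]$ if and only if $M$ degenerates to $N^0\oplus L^0$.
\end{theoremA}

The extremality theorem of \cite{CFR26} is the case $(N^0,L^0)=(P,I)$. Our proof does not use it.

The paper is structured as follows. Section \ref{sec:prelim} contains notation and standard facts. In Section \ref{sec:curves} we construct root curves and prove Theorem \ref{thB}. In Section \ref{sec:comp} we prove Theorem \ref{thA}. Section \ref{sec:pairs} treats the quiver Grassmannians of principal pairs. In Section \ref{sec:locus} we prove Theorems \ref{thC} and \ref{thD}. Section \ref{sec:examples} is devoted to examples.

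\section{Preliminaries}\label{sec:prelim}

We refer to \cite{ARS95,CB92} for the representation theory of quivers. All representations are finite-dimensional over $\bC$. We denote by $S_i$, $P_i$ and $I_i$ the simple, indecomposable projective and indecomposable injective representations attached to $i\in Q_0$, and we put $[N,L]^1=\dim\Ext^1(N,L)$. The spaces $\Hom(N,L)$ and $\Ext^1(N,L)$ are the kernel and the cokernel of the map
\begin{equation}\label{eq:complex}
\bigoplus_{i\in Q_0}\Hom_\bC(N_i,L_i)\to\bigoplus_{\al:i\to j}\Hom_\bC(N_i,L_j),\qquad (u_i)\mapsto(L_\al u_i-u_jN_\al).
\end{equation}
Hence their dimensions are upper semicontinuous in families, and the Euler form satisfies $\langle\bdim N,\bdim L\rangle=[N,L]-[N,L]^1$. If $\Ext^1(N,L)=0$, then $\Ext^1(N',L')=0$ for every subrepresentation $N'$ of $N$ and every quotient $L'$ of $L$.

Since $Q$ is Dynkin, we have $\langle\bff,\bff\rangle>0$ for $\bff\ne0$. So there is a non-zero map between any two non-zero representations of the same dimension vector. There are finitely many indecomposables $W$ up to isomorphism. They are determined by their dimension vectors and satisfy
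\begin{equation}\label{eq:brick}
\End(W)=\bC,\qquad \Ext^1(W,W)=0.
\end{equation}
We fix a total order $\prec$ on them such that $\Ext^1(V,W)\neq0$ implies $W\prec V$.

Let $R_\bd$ be the representation space of dimension vector $\bd$, with its action of $G_\bd=\prod_iGL_{d_i}$. We say that $X$ degenerates to $X'$ if $X'$ lies in the closure of the orbit of $X$. The normal space to the orbit of $X$ is $\Ext^1(X,X)$. A representation with $\Ext^1(X,X)=0$ is called exceptional; it degenerates to every representation of the same dimension vector. The middle term $E$ of a short exact sequence degenerates to the direct sum $Z$ of the end terms, and $[E,E]<[Z,Z]$ if the sequence does not split.

The following lemma is a variant of \cite[Theorem 2.4]{Bo96}.

\begin{lem}\label{lemdeform}
Suppose that $X$ degenerates to $X'$ and that $\Ext^1(U,X')=0$. If there is an injective (resp.\ surjective) map $U\to X'$, then there is an injective (resp.\ surjective) map $U\to X$.
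\end{lem}

\begin{proof}
Over the open subset of $R_{\bdim X}$ where $\Ext^1(U,-)$ vanishes, the spaces $\Hom(U,-)$ form a vector bundle. The injective (resp.\ surjective) maps form an open subset of this bundle. Its image in the base is a neighbourhood of $X'$, so it meets the orbit of $X$.
\end{proof}

The scheme $\Gr_\be(M)$ is the fibre over $M$ of the universal quiver Grassmannian $\pi:\Gr_\be^Q(\bd)\to R_\bd$. We use the following facts from \cite{Scho92,CR08,CFR12}.
\begin{itemize}
\item The map $\pi$ is projective, and its source is smooth and irreducible of dimension $\dim R_\bd+\langle\be,\bd-\be\rangle$.
\item The tangent space of $\Gr_\be(M)$ at $N$ is $\Hom(N,M/N)$. In particular, $\pi$ is smooth at $(M,N)$ if $\Ext^1(N,M/N)=0$.
\item A non-empty stratum $\cS_{[N]}$ is locally closed and irreducible of dimension $[N,M]-[N,N]$.
\end{itemize}
Since the image of $\pi$ is closed, we obtain the following.

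\begin{lem}\label{lemsurj}
Every representation of dimension vector $\bd$ has a subrepresentation of dimension vector $\be$, provided that the exceptional one does, or that $\Ext^1(N,M/N)=0$ for some $M\in R_\bd$ and $N\in\Gr_\be(M)$.
\end{lem}

Finally, passing to dual vector spaces identifies $\Gr_\be(M)$ with $\Gr_{\bd-\be}(M^*)$ for the opposite quiver. It takes a principal pair $(N,L)$ to the principal pair $(L^*,N^*)$. This is what we mean by duality below.

\section{Root curves}\label{sec:curves}

Let $W$ be indecomposable, let $K\subset M$ be a subrepresentation of dimension vector $\be-\bdim W$, and let
\[
j:W\otimes\bC^2\to M/K
\]
be an embedding. For $0\ne t\in\bC^2$, we denote by $j_t:W\to M/K$ the restriction of $j$ to $W\otimes t$. Let $N_t\subset M$ be the preimage of $j_t(W)$, and put $L_t=M/N_t$. Then $t\mapsto N_t$ is a closed embedding $\bP^1\to\Gr_\be(M)$.

\begin{definition}
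The image of this embedding is called a \emph{root curve of type $W$}.
\end{definition}

Since $\End(W)=\bC$, every subrepresentation of the image of $j$ which is isomorphic to $W$ is of the form $j_t(W)$.

\begin{lem}\label{lemcurve}
Let $N\in\Gr_\be(M)$, and let $u:N\to M/N$ be a map with indecomposable image $W$. Put $K=\Ker u$, and let $\widetilde W\subset M$ be the preimage of $W$. Then $\widetilde W/K\simeq W\otimes\bC^2$, and the resulting root curve passes through $N$ with tangent vector $u$.
\end{lem}

\begin{proof}
The representation $\widetilde W/K$ is an extension of $\widetilde W/N=W$ by $N/K\simeq W$, so it splits by \eqref{eq:brick}. Choose $j$ such that $j_{(1,0)}$ is the inverse of the isomorphism $N/K\to W$ induced by $u$, and such that $j_{(0,1)}$ is a section of $\widetilde W/K\to W$. Then $N_{(1,s)}/K$ is the graph of $s$ times the map $N/K\to W$. Hence $N_{(1,0)}=N$, and the derivative at $s=0$ is $u$.
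\end{proof}

\begin{lem}\label{lemconst}
The numbers $[N_t,W]$ and $[W,L_t]$ are constant along a root curve of type $W$.
\end{lem}

\begin{proof}
Let $C$ be the cokernel of $j$. We have exact sequences
\[
0\to K\to N_t\to W\to0,\qquad 0\to W\to L_t\to C\to 0.
\]
By \eqref{eq:brick}, they give $[N_t,W]=1+[K,W]$ and $[W,L_t]=1+[W,C]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $u:N\to M/N$ be a tangent vector at $N$. Decomposing its image into indecomposables, we write $u$ as a sum of maps with indecomposable images. By Lemma \ref{lemcurve}, each of them is tangent to a root curve.

Root curves are reduced, so they lie in the reduced subscheme $\cX$ of $\Gr_\be(M)$. Therefore $\cX$ and $\Gr_\be(M)$ have the same tangent space at every point. They also have the same local dimension, so they have the same smooth points. These are dense in $\cX$, which proves generic reducedness.

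Now let $N\ne N'$ be two points, and put $D=N\cap N'$. The representations $N/D$ and $N'/D$ are non-zero and have the same dimension vector. So there is a map $N/D\to N'/D$ with indecomposable image $W=W'/D$, where $D\subsetneq W'\subset N'$. Since $N'/D$ embeds into $M/N$, we obtain a map $u:N\to M/N$ with image $W$. In the notation of Lemma \ref{lemcurve}, we have $D\subset K$ and $\widetilde W=N+W'$. Moreover, $(K+W')/K\simeq W$. Hence $N''=K+W'$ lies on the root curve through $N$ defined by $u$. We have $N''\cap N'\supset W'\supsetneq D$, and we conclude by induction on $\dim N'/D$.
\end{proof}

\begin{cor}\label{correduced}
If $\Gr_\be(M)$ has dimension $\langle\be,\bd-\be\rangle$, then it is reduced.
\end{cor}

\begin{proof}
Such a fibre of $\pi$ is a local complete intersection. So it has no embedded components, and it is generically reduced by Theorem \ref{thB}.
\end{proof}

\section{Irreducible components}\label{sec:comp}

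We first use generic reducedness to turn the problem into linear algebra.

\begin{prop}\label{proptangent}
The following are equivalent:
\begin{enumerate}
\item $N$ is a generic subrepresentation type of $M$;
\item there is an embedding $g:N\to M$ such that the induced map $\Hom(N,M)\to\Hom(N,M/g(N))$ is surjective;
\item there is an embedding $g:N\to M$ such that $\Ext^1(V,N)\to\Ext^1(V,M)$ is injective for every indecomposable direct summand $V$ of $N$.
\end{enumerate}
In this case, the surjectivity in {\rm(2)} holds whenever $g(N)$ is a smooth point of $\Gr_{\bdim N}(M)$.
\end{prop}

\begin{proof}
For an embedding $g$ with cokernel $L$, we have an exact sequence
\[
0\to\End(N)\to\Hom(N,M)\to\Hom(N,L)\to\Ext^1(N,N)\to\Ext^1(N,M).
\]
It shows that (2) and (3) are equivalent. It also shows that $g$ satisfies (2) if and only if the tangent space at $g(N)$ has dimension $[N,M]-[N,N]=\dim\cS_{[N]}$. If this equality holds, no irreducible subvariety of larger dimension contains $\cS_{[N]}$, and we get (1). Conversely, assume (1). The equality then holds at every smooth point of $\Gr_{\bdim N}(M)$ lying in $\cS_{[N]}$, and such points exist by Theorem \ref{thB}.
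\end{proof}

We thus have to decide when a general map $N\to M$ becomes injective after applying one of the functors
\begin{equation}\label{eq:functors}
F=\Hom(P_i,-)=(-)_i,\qquad F=\Ext^1(V,-)\quad(V\text{ indecomposable}).
\end{equation}
For an arbitrary space of matrices, dimension inequalities between subspaces detect only the non-commutative rank \cite{FR04}, which may exceed the rank of a general element. The next proposition shows that no such gap occurs here. The increasing chain of subspaces in its proof is a Wong sequence, as used in \cite{IKQS15}.

\begin{prop}\label{proprank}
Let $F$ be one of the functors \eqref{eq:functors}. For all $N$ and $M$, we have
\[
\min_{g\in\Hom(N,M)}\dim\Ker F(g)=\max_{G\subset F}\big(\dim G(N)-\dim G(M)\big),
\]
where $G$ runs over the subfunctors of $F$.
\end{prop}

\begin{proof}
Every $F(g)$ maps $G(N)$ to $G(M)$, so the left hand side is at least the right hand side. We construct $g$ and $G$ for which equality holds.

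Assume first that $F=(-)_i$. The images of maps $N\to M$ fall into finitely many isomorphism classes. So there is a representation $U$ such that the composition map
\[
\{p:N\twoheadrightarrow U\}\times\{\iota:U\hookrightarrow M\}\to\Hom(N,M)
\]
is dominant. By generic smoothness, its differential is surjective at some point $(p,\iota)$. This means that
\begin{equation}\label{eq:factor}
\Hom(N,M)=\iota\circ\Hom(N,U)+\Hom(U,M)\circ p.
\end{equation}

For a subspace $B\subset N_i$, let $G_B\subset F$ be the subfunctor given by
\[
G_B(X)=\sum_{u\in\Hom(N,X)}u_i(B).
\]
Put $B_0=0$ and $B_{r+1}=p_i^{-1}(G_{B_r}(U))$. Since $p_i(B_r)\subset G_{B_r}(U)$, these subspaces increase. Let $B$ be their union and let $G=G_B$, so that $B=p_i^{-1}(G(U))$. We have $B\subset G(N)$ and $p_i(G(N))\subset G(U)$, hence $G(N)=B$. As $p_i$ is surjective, we get
\[
\dim G(N)=\dim G(U)+\dim\Ker p_i.
\]
On the other hand, \eqref{eq:factor} gives
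\[
G_{B_{r+1}}(M)\subset \iota_i(G(U))+\sum_{v\in\Hom(U,M)}v_i\big(G_{B_r}(U)\big)\subset\iota_i(G(U))+G_{B_r}(M).
\]
By induction on $r$, we obtain $G(M)\subset\iota_i(G(U))$. Therefore $g=\iota p$ satisfies
\[
\dim G(N)-\dim G(M)\ge\dim\Ker p_i=\dim\Ker g_i.
\]

Now let $F=\Ext^1(V,-)$. The Auslander--Reiten translations $\tau^{-1}$ and $\tau$ are adjoint endofunctors of the category of representations. The functor $\tau^{-1}$ is full, since it kills the injectives and is fully faithful on representations without injective summands. As $Q$ is Dynkin, we can write $V=\tau^{m}I_i$ with $m\geq0$. Put $\Phi=\tau^{-m-1}$. The Auslander--Reiten formula gives natural isomorphisms
\[
\Ext^1(V,X)\simeq\Hom(X,\tau^{m+1}I_i)^*\simeq\Hom(\Phi X,I_i)^*\simeq(\Phi X)_i.
\]
Apply the first case to $\Phi N$ and $\Phi M$. We obtain a map $g':\Phi N\to\Phi M$ and a subfunctor $G'\subset(-)_i$. Since $\Phi$ is full, $g'=\Phi(g)$ for some $g$. Then $g$ and $G=G'\circ\Phi$ have the required property.
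\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
For each $F$, injectivity of $F(g)$ is an open condition on $g$ in the vector space $\Hom(N,M)$. Finitely many such conditions can therefore be checked separately. By Propositions \ref{proptangent} and \ref{proprank}, $N$ is a generic subrepresentation type if and only if
\begin{equation}\label{eq:ineq}
\dim G(N)\le\dim G(M)
\end{equation}
for all subfunctors $G$ of the functors $(-)_i$, $i\in Q_0$, and of the functors $\Ext^1(V,-)$, where $V$ is an indecomposable summand of $N$.

Every subfunctor $G\subset F$ is generated by a single element. Indeed, let $K$ be the direct sum of the representations $W^{\dim G(W)}$ over all indecomposables $W$, and let $\eta\in G(K)$ have bases of the spaces $G(W)$ as its components. Then $G(X)=\{F(u)\eta\mid u\in\Hom(K,X)\}$ for all $X$.

Let $F=\Ext^1(V,-)$. An element $\eta\in F(K)$ is the class of an exact sequence $0\to K\to E\to V\to0$. The subfunctor $G$ which it generates fits into an exact sequence
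\[
0\to\Hom(V,X)\to\Hom(E,X)\to\Hom(K,X)\to G(X)\to0.
\]
So the inequalities \eqref{eq:ineq} for this $F$ are exactly the inequalities (C2) for $V$.

Let $F=(-)_i$, and let $K'$ be the quotient of $K$ by the subrepresentation generated by $\eta\in K_i$. Then $\dim G(X)=[K,X]-[K',X]$. Hence (C1) implies the inequalities \eqref{eq:ineq} for the functors $(-)_i$. Conversely, these inequalities yield an embedding $N\subset M$. For a quotient $X'$ of $X$, the space $\Hom(X',M)/\Hom(X',N)$ then embeds into $\Hom(X,M)/\Hom(X,N)$, which gives (C1).

The dimension of the component is $\dim\cS_{[N]}=\delta(N)$.
\end{proof}

\begin{rem}
The inequality \eqref{eq:ineq} depends only on the numbers $\dim G(W)\le\dim F(W)$ for indecomposable $W$. So each functor \eqref{eq:functors} contributes a finite list of inequalities, which is independent of $M$ and $N$.
\end{rem}

\section{Principal pairs}\label{sec:pairs}

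In this section we study $\Gr_{\bdim N}(N\oplus L)$ for a principal pair $(N,L)$. The first step is to extend the defining property from indecomposables to arbitrary representations, which need not be isomorphic to each other.

\begin{lem}\label{lemcommon}
Let $(N,L)$ be principal. Let $Y$ be a quotient of $N$ and let $Z$ be a subrepresentation of $L$ with $\bdim Y=\bdim Z$. Then $\Ext^1(N,Y)=0=\Ext^1(Z,L)$.
\end{lem}

\begin{proof}
Call $\bff$ \emph{common} if it is the dimension vector both of a quotient of $N$ and of a subrepresentation of $L$. We fix a common $\bff$ and assume by induction that the lemma holds for all smaller common dimension vectors.

\emph{Step 1. If some $Z\subset L$ of dimension vector $\bff$ has $\Ext^1(Z,L)\ne0$, then there is an indecomposable one.} Choose such a $Z$ with $[Z,Z]$ minimal. Write $Z=Z'\oplus Z''$, where $\Ext^1(Z'',L)=0$ and every indecomposable summand $V$ of $Z'\ne 0$ has $\Ext^1(V,L)\ne0$.

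Suppose that there is a non-split exact sequence $0\to Z'\to E\to Z''\to0$. Since $\Ext^1(Z'',L)=0$, the inclusion $Z'\subset L$ extends to a map $u:E\to L$. Let $v$ be the composition $E\to Z''\subset L$. For $s\in\bC$, the map $u+sv$ is the inclusion on $Z'$. The map $Z''\to L/Z'$ which it induces is injective for general $s$, because the one induced by $v$ is. So $E$ embeds into $L$. Moreover, $\Ext^1(E,L)$ surjects onto $\Ext^1(Z',L)\neq0$, and $[E,E]<[Z,Z]$. This contradicts the choice of $Z$. Hence $\Ext^1(Z'',Z')=0$.

Let $V$ be the largest indecomposable summand of $Z'$ with respect to $\prec$, and write $Z=Z_1\oplus V$. Then $\Ext^1(Z_1,V)=0$. By Lemma \ref{lemsurj}, every representation of dimension vector $\bff$ has a quotient of dimension vector $\bdim V$. Applying this to a quotient of $N$, we see that $\bdim V$ is common. If $Z_1\ne0$, the induction hypothesis gives $\Ext^1(V,L)=0$, which is false. So $Z=V$ is indecomposable.

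\emph{Step 2.} Suppose that the lemma fails for $\bff$. By duality and Step 1, we may assume that there is an indecomposable $W\subset L$ of dimension vector $\bff$ with $\Ext^1(W,L)\neq0$. Since $(N,L)$ is principal, $W$ is not a quotient of $N$. Let $Y$ be a quotient of $N$ of dimension vector $\bff$. As $W$ is the only indecomposable of this dimension vector, the dual of Step 1 shows that $\Ext^1(N,Y)=0$. But $W$ is exceptional, so it degenerates to $Y$. By Lemma \ref{lemdeform}, $W$ is a quotient of $N$, a contradiction.
\end{proof}

Our local model is the scheme of morphisms between two representations of the same dimension vector:
\[
\cH_\bff=\big\{(Z,Y,h)\ \big|\ Y_\al h_i=h_jZ_\al\text{ for all }\al:i\to j\big\}\subset R_\bff\times R_\bff\times\prod_{i\in Q_0}\End(\bC^{f_i}).
\]
It is stable under the natural action of $G_\bff\times G_\bff$. We use the theorem of Musta\c{t}\u{a} \cite[Theorem 0.1]{Mu01}: a local complete intersection variety over $\bC$ has rational singularities if and only if all its jet schemes are irreducible. For an application of the same criterion to quiver moment maps, see \cite{Bu21}.

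\begin{prop}\label{propmodel}
The scheme $\cH_\bff$ is a normal variety with rational singularities.
\end{prop}

\begin{proof}
Put $r=\dim R_\bff$ and $m=\dim G_\bff$. For $n\ge1$, let $J_n$ be the jet scheme of points of $\cH_\bff$ with values in $A=\bC[t]/(t^n)$. It is defined by $nr$ equations in an affine space of dimension $n(2r+m)$. So all its components have dimension at least $n(r+m)$.

We stratify $J_n$ by the Smith normal forms $\operatorname{diag}(t^{\mu_{i,1}},\dots,t^{\mu_{i,f_i}})$ of the matrices $h_i$, where $0\le\mu_{i,a}\le n$. For $1\le k\le n$, let $c^k_i$ be the number of indices $a$ with $\mu_{i,a}\ge k$, and put $\bc^k=(c_i^k)_{i\in Q_0}$. For any two vertices $i$ and $j$, the cokernel of the linear map $(y,z)\mapsto yh_i-h_jz$ on matrices over $A$ has dimension
\[
\sum_{a,b}\min(\mu_{i,a},\mu_{j,b})=\sum_{k=1}^nc_i^kc_j^k,
\]
as one sees by taking $h_i$ and $h_j$ diagonal. For $i=j$, this is the codimension of the set of matrices with the same Smith normal form as $h_i$. For an arrow $i\to j$, it is the defect of rank of the corresponding linear equations on $(Z_\al,Y_\al)$. Hence the stratum has dimension
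\[
n(r+m)-\sum_{k=1}^n\langle\bc^k,\bc^k\rangle.
\]
This is less than $n(r+m)$ unless all $h_i$ are invertible. So the open subscheme where all $h_i$ are invertible is dense in $J_n$. It is smooth and irreducible of dimension $n(r+m)$, because there $Y$ is determined by $Z$ and $h$.

For $n=1$, we see that $\cH_\bff$ is an irreducible and generically smooth complete intersection, hence a variety. All its jet schemes are irreducible, and Musta\c{t}\u{a}'s theorem applies.
\end{proof}

\begin{prop}\label{propsplit}
If $(N,L)$ is principal, then $\Gr_{\bdim N}(N\oplus L)$ is a normal variety of dimension $[N,L]$ with rational singularities.
\end{prop}

\begin{proof}
Let $\bC^*$ act by rescaling $L$. The set of points at which the scheme fails to be normal with rational singularities is closed and $\bC^*$-stable. If it is non-empty, it contains a fixed point. So it suffices to consider a point $N'\oplus Z$ with $N'\subset N$ and $Z\subset L$. Put $Y=N/N'$ and $L'=L/Z$. The representations $Y$ and $Z$ have the same dimension vector $\bff$. By Lemma \ref{lemcommon}, we have
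\begin{equation}\label{eq:van}
\Ext^1(N,Y)=\Ext^1(Z,L)=\Ext^1(N,L)=0.
\end{equation}

Choose splittings $N_i=N'_i\oplus Y_i$ and $L_i=Z_i\oplus L'_i$ of vector spaces, and write
\[
N_\al=\begin{pmatrix}N'_\al&\nu_\al\\0&Y_\al\end{pmatrix},\qquad L_\al=\begin{pmatrix}Z_\al&\lambda_\al\\0&L'_\al\end{pmatrix}.
\]
An affine chart around our point in the product of Grassmannians consists of the graphs of the linear maps
\[
\begin{pmatrix}a_i&h_i\\c_i&b_i\end{pmatrix}:N'_i\oplus Z_i\to Y_i\oplus L'_i.
\]
In this chart, the quiver Grassmannian is the subscheme $\Omega$ defined by the following equations, for all arrows $\al:i\to j$:
\begin{align}
Y_\al a_i-a_jN'_\al&=a_j\nu_\al a_i+h_j\lambda_\al c_i,\label{eq:1}\\
L'_\al b_i-b_jZ_\al&=b_j\lambda_\al b_i+c_j\nu_\al h_i,\label{eq:2}\\
L'_\al c_i-c_jN'_\al&=c_j\nu_\al a_i+b_j\lambda_\al c_i,\label{eq:3}\\
(Y_\al-a_j\nu_\al)h_i&=h_j(Z_\al+\lambda_\al b_i).\label{eq:4}
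\end{align}

The linear parts of \eqref{eq:1}--\eqref{eq:3} are the maps \eqref{eq:complex} for the pairs $(N',Y)$, $(Z,L')$ and $(N',L')$. They are surjective by \eqref{eq:van}. So these three groups of equations define a scheme $\Sigma$ which is smooth at the origin. Its tangent space there consists of all $(a,b,c,h)$ such that $a$, $b$ and $c$ are morphisms of representations, with $h$ arbitrary.

Choose bases of all $Y_i$ and $Z_i$, and consider the morphism
\begin{gather*}
\psi:G_\bff\times G_\bff\times\Sigma\to R_\bff\times R_\bff\times\prod_i\End(\bC^{f_i}),\\
(\gamma,\gamma',a,b,c,h)\mapsto(\gamma,\gamma')\cdot\big((Z_\al+\lambda_\al b_i),\,(Y_\al-a_j\nu_\al),\,h\big).
\end{gather*}
By \eqref{eq:4}, the scheme-theoretic preimage of $\cH_\bff$ is $G_\bff\times G_\bff\times\Omega$.

We claim that $\psi$ is smooth at $(1,1,0)$. The image of its differential contains all directions $h$, as well as the tangent spaces to the orbits of $Z$ and $Y$. Modulo these, the differential is given, up to sign, by the connecting homomorphisms
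\[
\Hom(Z,L')\to\Ext^1(Z,Z),\qquad\Hom(N',Y)\to\Ext^1(Y,Y).
\]
Their cokernels embed into $\Ext^1(Z,L)$ and $\Ext^1(N,Y)$, which vanish. This proves the claim.

Thus $G_\bff\times G_\bff\times\Omega\to\cH_\bff$ is smooth at $(1,1,0)$. By Proposition \ref{propmodel}, $\Omega$ is normal with rational singularities at the origin. Hence the whole quiver Grassmannian has these properties. It is connected by Theorem \ref{thB}, so it is irreducible. The graphs of the maps $N\to L$ form an open subset of dimension $[N,L]$.
\end{proof}

\section{The flat irreducible locus}\label{sec:locus}

We now show that irreducibility forces a general point to give a principal pair. The key observation is that root curves through a general point avoid the singular locus.

\begin{lem}\label{lemavoid}
Assume that $\Gr_\be(M)$ is irreducible. Let $N$ be a smooth point at which the functions $U\mapsto[U,W]$ and $U\mapsto[W,M/U]$ on $\Gr_\be(M)$ take their minimal values. Then every root curve of type $W$ through $N$ consists of smooth points.
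\end{lem}

\begin{proof}
Let $\cX^\circ$ be the open subset of the reduced variety on which both functions are minimal. By Lemma \ref{lemconst}, a root curve of type $W$ which meets $\cX^\circ$ is contained in $\cX^\circ$.

Let $\mathcal E$ be the variety of triples $(U,p,j')$ of the following kind: $U\in\cX^\circ$, the map $p:U\to W$ is surjective, and $j':W\to M/\Ker p$ is a map whose composition with the projection to $M/U$ is injective. The dimension of $\Hom(U,W)$ is constant on $\cX^\circ$. The same holds for
\[
[W,M/\Ker p]=1+[W,M/U],
\]
where the equality follows from \eqref{eq:brick}. Since $\cX^\circ$ is reduced, these spaces form vector bundles. So $\mathcal E$ is an open subset of a vector bundle over an open subset of a vector bundle over $\cX^\circ$. In particular, $\mathcal E$ is reduced and the projection $\mathcal E\to\cX^\circ$ is smooth.

A triple $(U,p,j')$ is the same as a subrepresentation $K=\Ker p$ together with an embedding $j:W\otimes\bC^2\to M/K$ whose root curve lies in $\cX^\circ$. Namely, $j_{(1,0)}$ is the inverse of $p:U/K\to W$, and $j_{(0,1)}=j'$. This correspondence is valid in families over any reduced base. Therefore $GL_2$ acts on the variety $\mathcal E$ by precomposing $j$, and the orbits project onto the root curves of type $W$ in $\cX^\circ$.

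The smooth locus of $\mathcal E$ is $GL_2$-stable, and it is the preimage of the smooth locus of $\cX^\circ$. So every root curve of type $W$ through $N$ consists of smooth points of $\cX^\circ$. By Theorem \ref{thB}, these are smooth points of $\Gr_\be(M)$.
\end{proof}

\begin{prop}\label{propgeneral}
If $\Gr_\be(M)$ is irreducible of dimension $\langle\be,\bd-\be\rangle$, then $(N,M/N)$ is principal for a general point $N$.
\end{prop}

\begin{proof}
By the assumption on the dimension, a point $U$ is smooth if and only if $\Ext^1(U,M/U)=0$. The isomorphism classes of $U$ and $M/U$ are constant on a dense open subset. By Theorem \ref{thB}, a general point $N$ is a smooth point of this subset. Put $L=M/N$. Then $\Ext^1(N,L)=0$, and $N$ satisfies the hypotheses of Lemma \ref{lemavoid} for every $W$.

Let $W$ be an indecomposable quotient of $N$ which embeds into $L$. By duality, it suffices to prove that $\Ext^1(N,W)=0$. Lemma \ref{lemcurve} gives a root curve $(K,j)$ of type $W$ with $N_{(1,0)}=N$. By Lemma \ref{lemavoid}, we have $\Ext^1(N_t,L_t)=0$ for all $t\ne0$. For fixed $t$, the function $U\mapsto[U,L_t]^1$ is upper semicontinuous and vanishes at $N_t$. So it vanishes at some point of the dense stratum $\cS_{[N]}$, which means that $\Ext^1(N,L_t)=0$.

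The embedding $j_t:W\to M/K$ has cokernel $L_t$, so we get an exact sequence
\[
\Hom(N,M/K)\to\Hom(N,L_t)\to\Ext^1(N,W)\xrightarrow{\ \varphi_t\ }\Ext^1(N,M/K)\to0.
\]
Thus $\varphi_t$ is surjective for all $t\ne0$, and it depends linearly on $t\in\bC^2$. For $t=(1,0)$, the first map is surjective, because $\Hom(N,M)\to\Hom(N,L)$ is surjective by Proposition \ref{proptangent}. Hence $\varphi_{(1,0)}$ is bijective, and therefore $\varphi_t$ is bijective for all $t\neq0$. So $\det\varphi_t$ is a homogeneous polynomial of degree $[N,W]^1$ on $\bC^2$ without non-trivial zeros. This forces $[N,W]^1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Proposition \ref{propgeneral} shows that (1) implies (2). Condition (2) implies (3), since $M$ degenerates to $N\oplus M/N$. Clearly (4) implies (1).

Assume (3). By Lemma \ref{lemsurj}, the map $\pi$ is surjective. Since $\pi$ is a projective morphism of smooth varieties, the fibres of dimension $\langle\be,\bd-\be\rangle$ lie over an open subset of $R_\bd$, and $\pi$ is flat over this subset. By Proposition \ref{propsplit}, this subset contains $N\oplus L$, and the fibre over $N\oplus L$ has rational singularities.

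By a theorem of Elkik \cite[Th\'eor\`eme 4]{El78}, in a flat family of complex algebraic schemes the points at which the fibre has rational singularities form an open set. As $\pi$ is proper, all fibres over some neighbourhood of $N\oplus L$ are normal of dimension $\langle\be,\bd-\be\rangle$ with rational singularities. This neighbourhood meets the orbit of $M$. Finally, $\Gr_\be(M)$ is connected by Theorem \ref{thB}, hence irreducible. This proves (4).
\end{proof}

\begin{rem}
Let $M$ be in the flat irreducible locus and let $N$ be a general point of $\Gr_\be(M)$. The proof shows that $\Gr_\be(M)$ degenerates flatly to the normal variety $\Gr_\be(N\oplus M/N)$. The tangent space $\Hom(N,M/N)$ acts on this variety as a vector group with a dense orbit. For the flag variety, this is the PBW degeneration.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thD}]
The pair $(N^0,L^0)$ is principal. Indeed, $\Ext^1(N^0,W)=0$ for every quotient $W$ of the exceptional representation $N^0$, and dually for $L^0$. By Theorem \ref{thC}, it suffices to show that every principal pair $(N,L)$ with the same dimension vectors is isomorphic to $(N^0,L^0)$. By duality, it is enough to prove that $N$ is exceptional.

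Suppose that it is not. Let $V$ be the smallest indecomposable summand of $N$, with respect to $\prec$, such that $\Ext^1(N,V)\ne0$. If $\Ext^1(V,V')\neq0$ for an indecomposable summand $V'$ of $N$, then $V'\prec V$ and $\Ext^1(N,V')\ne0$, which is impossible. So $\Ext^1(V,N)=0$.

By Lemma \ref{lemdeform}, $V$ embeds into $N^0$, and hence into $L^0$ by assumption. By Lemma \ref{lemsurj}, $L$ has a subrepresentation of dimension vector $\bdim V$. Since $V$ is a quotient of $N$, Lemma \ref{lemcommon} gives $\Ext^1(N,V)=0$, a contradiction.
\end{proof}

\begin{rem}
Let $P$ be projective and let $I$ be injective. Assume, as in \cite{CFR26}, that $P_i$ is a summand of $P$ for every source $i$ and that $I_i$ is a summand of $I$ for every sink $i$. An indecomposable subrepresentation of $P$ is isomorphic to some $P_j$. Since $Q$ is a tree, the socle of $P_j$ is a multiplicity free sum of simples attached to sinks. So $P_j$ embeds into $I$. Together with the dual statement, this shows that Theorem \ref{thD} applies to $(P,I)$.
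\end{rem}

\section{Examples}\label{sec:examples}

\subsection{}
Let $Q$ be the quiver $1\to2\to\dots\to n$, and let $U(a,b)$ be the indecomposable with support $[a,b]$. For $0\le p<j\le n$, consider the set
\[
\Pi(p,j)=\{U(a,b)\mid p<a\le j\le b\}.
\]
We say that $N$ \emph{is matched into $M$ on $\Pi(p,j)$} if there is an injective map from the summands of $N$ in $\Pi(p,j)$ to the summands of $M$ in $\Pi(p,j)$, counted with multiplicities, which sends each $U(a,b)$ to some $U(c,d)$ with $c\le a$ and $d\le b$.

\begin{cor}
A representation $N$ is a generic subrepresentation type of $M$ if and only if it is matched into $M$ on $\Pi(0,j)$ for all $j$, and on $\Pi(p,j)$ whenever $1\le p<j\le n$ and $U(p,j-1)$ is a summand of $N$.
\end{cor}

\begin{proof}
Let $F(X)$ be the cokernel of $X_p\to X_j$, where $X_0=0$. This is the functor $(-)_j$ for $p=0$, and it is $\Ext^1(U(p,j-1),-)$ for $p\ge1$. It is one-dimensional on the members of $\Pi(p,j)$ and vanishes on the other indecomposables. For $g\in\Hom(N,M)$, the matrix $F(g)$ has independent entries at the pairs $U(a,b)$, $U(c,d)$ with $c\le a$ and $d\le b$, and zero entries elsewhere. A general matrix of this shape is injective if and only if a matching exists. Now apply Proposition \ref{proptangent}.
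\end{proof}

\subsection{}
Let $Q$ be the $D_4$ quiver with arrows $i\to0$ for $i=1,2,3$. We write dimension vectors as $(d_1,d_2,d_3;d_0)$. For $J\subset\{1,2,3\}$, let $U_J$ be the indecomposable which is one-dimensional on $J\cup\{0\}$ and zero elsewhere, so that $U_\emptyset=S_0$ and $U_{123}=I_0$. Let $T$ be the indecomposable of dimension vector $(1,1,1;2)$.

\begin{example}
Let $M=I_0^2\oplus S_0$ and $\be=(1,1,1;2)$. There are five strata. The stratum of $T$ has dimension $3$. The strata of $I_0\oplus S_0$ and of the three representations $U_{ij}\oplus U_k$ all have the expected dimension $2$.

The representation $T$ satisfies \eqref{eq:ineq}, because it is exceptional and embeds into $M$. So does $I_0\oplus S_0$, because it is a direct summand of $M$. For $N=U_{12}\oplus U_3$, the exact sequence $0\to U_3\to T\to U_{12}\to0$ gives $\delta(T)=3$ and $\delta(U_3)=\delta(U_{12})=1$. So (C2) fails. Thus there are two components, and only one of the four strata of dimension $2$ gives a component. The components are $(\bP^1)^3$ and the blow-up of $\bP^2$ at a point.
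\end{example}

\begin{example}\label{exblow}
Let $\be=(2,2,2;3)$ and $\bd=(3,3,3;4)$. The exceptional representations of dimension vectors $\be$ and $\bd-\be$ are $N^0=U_{12}\oplus U_{13}\oplus U_{23}$ and $L^0=I_0$. Their direct sum consists of three general hyperplanes in $\bC^4$, so it is exceptional as well. Its quiver Grassmannian is the blow-up of $\bP^3$ at three general points.

Now let $N=T\oplus I_0$, which is not exceptional. The non-zero quotients of $N$ which embed into $I_0$ are the $U_J$ with $|J|\ge2$, and they satisfy $\Ext^1(N,U_J)=0$. So $(N,I_0)$ is principal, and $M=T\oplus I_0^2$ lies in the flat irreducible locus, although it does not degenerate to $N^0\oplus L^0$. Indeed, $\Gr_\be(M)$ is the blow-up of $\bP^3$ at three collinear points. The hypothesis of Theorem \ref{thD} fails here, since $T$ embeds into $N^0$ but not into $L^0$.
\end{example}

\subsection{}
The Dynkin assumption cannot be dropped. For the Kronecker quiver, let $M$ be given by the identity and a nilpotent Jordan block of size two. Then $\Gr_{(1,1)}(M)$ is a double point. It is irreducible of the expected dimension, but it is not generically reduced, and its only point does not satisfy Proposition \ref{proptangent}(2).

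\end{document}
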